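\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Stable failure of $L^p$ estimates]{Stable failure of $L^p$ estimates for the Bergman projection of smoothly bounded domains}
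\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 2$ we find an open set of smoothly bounded domains whose Bergman and Szeg\H{o} projections are bounded in $L^p$ only for $p=2$. This set is open in the $C^{20}$ topology, is dense in the $C^{1,\gamma}$ topology for each $\gamma<1$, and contains explicit real algebraic domains. On these domains, no linear operator that reproduces holomorphic functions is bounded for two different exponents. We deduce that a smoothly bounded pseudoconvex domain is strictly pseudoconvex if and only if an $L^p$ estimate with $p\neq2$ survives all small $C^2$ perturbations of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bergman projection and the stability of limited range}
Let $\Omega\subset\cx^n$ be a bounded domain. Its \emph{Bergman projection} $P_\Omega$ sends a function in $L^2(\Omega)$ to the nearest holomorphic function in that space. Write $I(\Omega)$ for the set of $p\in(1,\infty)$ such that $P_\Omega$ is bounded in $L^p$. This is an interval containing $2$. Phong and Stein \cite{PS77} proved that $I(\Omega)=(1,\infty)$ when $\Omega$ is smoothly bounded and strictly pseudoconvex. The same holds for strictly pseudoconvex domains of class $C^2$ \cite{LS12} and for smooth convex domains of finite type \cite{MS94}.

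The interval can also be smaller (see the survey \cite{Zey20}). It is $(\frac43,4)$ for the Hartogs triangle \cite{CZ16}, and it is a proper subinterval of $(1,\infty)$ for every nontrivial monomial polyhedron \cite{BCEM22}. Chakrabarti and Huo \cite{CH25} showed that on some of these polyhedra even the restricted weak type estimate fails at an endpoint. There are nonsmooth Reinhardt domains with $I(\Omega)=\{2\}$ (see \cite{Zey13,EM17,Zey26}). Smoothly bounded examples of limited range were first given by Barrett \cite{Bar84}, whose domains are not pseudoconvex and include one with $I(\Omega)=\{2\}$. Limited range also occurs on smooth pseudoconvex worm domains \cite{BS12}.

All these examples have rotational symmetry, and several are known to be sensitive to perturbation (see \cite{EM17,Zey26}). This raises a basic question: \emph{is limited range an exceptional phenomenon, which a small smooth perturbation of the boundary can always remove?} For smoothly bounded pseudoconvex domains the answer is yes. By a theorem of Diederich and Forn\ae ss \cite{DF77}, each of them is a $C^\infty$ limit of strictly pseudoconvex domains.

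We show that for general smoothly bounded domains the answer is no. The worst case $I(\Omega)=\{2\}$ holds on an open set of domains, and this set is dense in the $C^{1,\gamma}$ topology for every $\gamma<1$.

\subsection{Reproducing operators}
When $P_\Omega$ is unbounded, one may look for a better behaved substitute, as is done for Reinhardt domains in \cite{CEM19,CE24}. Our results apply to all such substitutes, and also to integral formulas on the boundary.

Let $\Dd$ be the set of bounded domains in $\cx^n$ with $C^\infty$ boundary. A \emph{defining function} of $\Omega\in\Dd$ is a real function $\rho\in C^\infty(\cx^n)$, equal to $1$ outside a compact set, such that $\Omega=\{\rho<0\}$ and $d\rho\neq0$ on $\{\rho=0\}$. The $C^k$ topology on $\Dd$ has as basic neighborhoods of $\Omega$ the sets of domains having a defining function $\wt\rho$ with $\norm{\wt\rho-\rho}_{C^k}<\varepsilon$. The $C^{1,\gamma}$ topology is defined in the same way.

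We treat two settings together. In each, $X$ is a space with a measure $\mu$, $N$ is an integer, and $\norm{F}_p$ is a norm on holomorphic functions $F\in\mathcal O(\Omega)$.
\begin{enumerate}
\item In the \emph{Bergman setting}, $X=\Omega$, $\mu$ is Lebesgue measure, $N=n+1$, and $\norm F_p=\norm F_{L^p(\Omega)}$.
\item In the \emph{Hardy setting}, $X=b\Omega$, $\mu$ is surface measure, $N=n$, and $\norm F_p$ is the supremum of $\norm F_{L^p(\{\rho=-y\})}$ over $0<y<y_0$, for a fixed small $y_0$.
\end{enumerate}
A \emph{reproducing operator} is a linear map $Q:L^\infty(X)\to\mathcal O(\Omega)$ such that $Q(F|_X)=F$ for every $F$ holomorphic near $\ol\Omega$. For $1\le p,q\le\infty$, we say that $Q$ is of \emph{type $(p,q)$} if
\[\norm{Q\phi}_q\le C\norm\phi_{L^p(X)}\qquad\text{for all }\phi\in L^\infty(X).\]
The Bergman projection is a reproducing operator. So is the Szeg\H{o} projection $S_\Omega$, the orthogonal projection of $L^2(b\Omega)$ onto the Hardy space, once $S_\Omega\phi$ is identified with its Poisson integral.

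\subsection{Main results}
Throughout, $n\geq2$. We write points as $Z=(z,z',w)\in\cx\times\cx^{n-2}\times\cx$, the variable $z'$ being absent if $n=2$.

\begin{thm}\label{thm-main}
There is a set $\Uu\subset\Dd$, open in the $C^{20}$ topology, with the following properties.
\begin{enumerate}
\item If $\Omega\in\Uu$, then every reproducing operator of $\Omega$, in either setting, is of type $(p,p)$ for at most one $p\in[1,\infty]$.
\item $\Uu$ is dense in $\Dd$ in the $C^{1,\gamma}$ topology, for every $0<\gamma<1$.
\item The $C^2$ closure of $\Uu$ contains every pseudoconvex domain in $\Dd$ that is not strictly pseudoconvex.
\item For all small $r>0$, $\Uu$ contains the domain
\begin{equation}\label{eq-sextic}
\Omega_r=\left\{\abs Z<2:\ \abs w^2+\abs{z'}^2+(\abs z^2-r^2)^2(\abs z^2-r\im w)<\re w\right\}.
\end{equation}
\end{enumerate}
\end{thm}

The boundary of $\Omega_r$ is real algebraic of degree six. As $r\to0$, these domains converge in $C^\infty$ to the convex domain of finite type $\{\abs z^6+\abs{z'}^2+\abs{w-\frac12}^2<\frac14\}$.

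Recall that an operator $T$ on $X$ is of \emph{restricted weak type} $(p,p)$ if $y^p\mu\{\abs{T1_E}>y\}\le C\mu(E)$ for all measurable $E\subset X$ and all $y>0$.

\begin{co}\label{cor-projections}
Let $\Omega\in\Uu$.
\begin{enumerate}
\item Neither $P_\Omega$ nor $S_\Omega$ is of restricted weak type $(p,p)$ for any $p\in(1,\infty)$ with $p\ne2$. In particular, $I(\Omega)=\{2\}$.
\item Neither is bounded from $L^p$ to $L^q$ when
\begin{equation}\label{eq-pq}
\frac Nq-\frac{N-\frac12}{p}<\frac14,
\end{equation}
where $N=n+1$ for $P_\Omega$ and $N=n$ for $S_\Omega$. In particular, $P_\Omega$ is not bounded from $L^\infty$ to $L^q$ for any $q>4n+4$.
\end{enumerate}
\end{co}

Strict pseudoconvexity is a $C^2$-open condition. By the Phong--Stein theorem, part (2) of Theorem~\ref{thm-main} therefore cannot be improved to $C^2$ density. Part (3) gives a converse to that theorem.

\begin{co}\label{cor-converse}
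For a pseudoconvex domain $\Omega\in\Dd$, the following are equivalent:
\begin{enumerate}
\item $\Omega$ is strictly pseudoconvex;
\item $I(\Omega')=(1,\infty)$ for every $\Omega'$ in some $C^2$ neighborhood of $\Omega$;
\item $I(\Omega')\neq\{2\}$ for every $\Omega'$ in some $C^2$ neighborhood of $\Omega$.
\end{enumerate}
\end{co}

The obstruction is a complex hypersurface that touches $\ol\Omega$ from outside along a circle and at the center of that circle. All these contact points are strictly pseudoconvex. The part of $\Omega$ within distance $t$ of the hypersurface has volume about $t^{n+1/2}$ near the circle, and about $t^{n+1}$ near the center. The mean value property couples the two parts. If the real tangent hyperplanes at the circle and at the center make a nonzero angle, a holomorphic function can be made larger on the second part by a prescribed power of $t$. A reproducing operator of type $(p,p)$ must then recover this function from one part or from the other, depending on $p$, and for two exponents the requirements conflict.

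The closest earlier construction is that of Barrett \cite{Bar84}, which also couples distant boundary points of a nonpseudoconvex domain. Zeytuncu \cite[Lemma~2.2]{Zey26} tests the Bergman projection of a Reinhardt domain by cutting a monomial into two parts and comparing their $L^2$ and $L^p$ masses. The last step of our proof is an analogue of that test without symmetry. The contact geometry resembles the ``spectral outposts'' of random matrix theory \cite{BL09}. To show that it persists, we use analytic discs with holomorphic conormal lifts and the implicit function theorem, techniques that go back to Lempert \cite{Lem81} and Forstneri\v c \cite{For87}.

Section~\ref{sec-reduction} defines the contact configuration and reduces the results above to Theorem~\ref{thm-wheel} and Proposition~\ref{prop-exist}. Section~\ref{sec-disc} shows that the configuration persists under perturbation. Theorem~\ref{thm-wheel} is proved in Section~\ref{sec-proof}, and Proposition~\ref{prop-exist} in Section~\ref{sec-exist}.

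\section{Reduction to a geometric criterion}\label{sec-reduction}

\subsection{Wheels}
Let $\D$ be the unit disc and $\T$ the unit circle. Suppose that local holomorphic coordinates $Z=(z,z',w)$ identify an open subset of $\cx^n$ with a neighborhood of the closure of
\[U=\{\abs z<R_1,\ \abs{z'}<R_2,\ \abs w<R_3\},\qquad R_1>1.\]
We call $\Gamma=\T\times\{0\}\times\{0\}$ the \emph{rim} and the origin the \emph{hub}, and we set
\[\Sigma=\{Z\in\ol U:w\in(-\infty,0]\}.\]

\begin{defn}\label{def-wheel}
A domain $\Omega_0\in\Dd$ \emph{has a wheel} if there are such coordinates and a defining function $\rho_0$ with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item There are $a,b>0$ such that, near $\Gamma$ and near $0$ respectively,
\begin{align*}
\rho_0&=-\re w+\abs w^2+\abs{z'}^2+b(\abs z^2-1)^2+O\big(\dist(Z,\Gamma)^3\big),\\
\rho_0&=-\re w-a\im w+\abs w^2+\abs{z'}^2+b\abs z^2+O(\abs Z^3).
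\end{align*}
\item $\rho_0>0$ on $\Sigma\setminus(\Gamma\cup\{0\})$, and there is a bounded pseudoconvex open set $G\supset\ol{\Omega_0}$ with $\ol G\cap\Sigma\cap bU=\emptyset$.
\item There is a $w_0\in(0,R_3)$ such that $\rho_0(z,0,s)<0$ for $z\in\T\cup\{0\}$ and $0<s\le w_0$, and $\rho_0(z,0,w_0)<0$ for $z\in\ol\D$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-wheel}
Suppose that $\Omega_0$ has a wheel. Then the following holds for every $\Omega$ in some $C^{20}$ neighborhood of $\Omega_0$, in both settings. If $p_0,q_0,p_1,q_1\in[1,\infty]$ and $\sigma>0$ satisfy
\begin{equation}\label{eq-sigma}
\frac N{q_1}-\frac{N-\frac12}{p_1}<\sigma<\frac N{p_0}-\frac{N-\frac12}{q_0},
\end{equation}
then no reproducing operator of $\Omega$ is both of type $(p_0,q_0)$ and of type $(p_1,q_1)$.
\end{thm}

\begin{prop}\label{prop-exist}
The set of domains that have a wheel satisfies statements (2), (3) and (4) of Theorem~\ref{thm-main}.
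\end{prop}

\subsection{Consequences of Theorem~\ref{thm-wheel} and Proposition~\ref{prop-exist}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Uu$ be the union of the open neighborhoods given by Theorem~\ref{thm-wheel}. Parts (2)--(4) follow from Proposition~\ref{prop-exist}. If $q_0=p_0<p_1=q_1$, then \eqref{eq-sigma} reads $\frac1{2p_1}<\sigma<\frac1{2p_0}$. This has a solution $\sigma>0$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-projections}]
The Hardy norm of a Poisson integral is at most a constant times the $L^q$ norm of its boundary data \cite[Chapter~I]{Ste72}. Hence, for either projection, boundedness from $L^p$ to $L^q$ implies type $(p,q)$. In particular both are of type $(2,2)$.

By the Stein--Weiss interpolation theorem \cite[Chapter~V]{SW71}, a linear operator of restricted weak types $(2,2)$ and $(p,p)$ is bounded in $L^s$ for every $s$ strictly between $2$ and $p$. So (1) follows from Theorem~\ref{thm-main}(1). For (2), take $p_0=q_0=2$ in Theorem~\ref{thm-wheel}. The right side of \eqref{eq-sigma} is then $\frac14$.
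\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-converse}]
The Phong--Stein theorem shows that (1) implies (2), and clearly (2) implies (3). If (1) fails, every $C^2$ neighborhood of $\Omega$ meets $\Uu$ by Theorem~\ref{thm-main}(3), so (3) fails by Corollary~\ref{cor-projections}.
\end{proof}

\section{Persistence of the tangent disc}\label{sec-disc}

\subsection{Notation and statement of result}
In this section and the next, we fix the data of Definition~\ref{def-wheel}. We consider a domain $\Omega=\{\rho<0\}\in\Dd$ with $\rho$ close to $\rho_0$ in $C^{20}$. A quantity is called \emph{small} if it tends to $0$ with $\norm{\rho-\rho_0}_{C^{20}}$.

The components of a map $f$ into $\cx^n$ are written $(f_1,f',f_n)$, and those of a map $\nu$ into $\cx^{n-1}$ are written $(\nu_1,\nu')$. A dot denotes the complex derivative. Let $\iota(\zeta)=(\zeta,0,0)$.

\begin{prop}\label{prop-disc}
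If $\rho$ is sufficiently close to $\rho_0$, there are maps $f:\ol\D\to U$, $\nu:\ol\D\to\cx^{n-1}$ and $g:\ol\D\to\cx$, holomorphic in $\D$ and $C^\infty$ on $\ol\D$, such that:
\begin{enumerate}
\item $f-\iota$, $\nu$ and $g$ are small in $C^{14}(\ol\D)$;
\item $\dot f_n+\nu_1\dot f_1+\nu'\cdot\dot f'=0$ on $\ol\D$;
\item for $\zeta\in\T\cup\{0\}$ we have $\rho(f(\zeta))=0$ and
\begin{equation}\label{eq-conormal}
-2\,\partial\rho(f(\zeta))=\lambda(\zeta)e^{g(\zeta)}\big(dw+\nu_1(\zeta)\,dz+\nu'(\zeta)\cdot dz'\big).
\end{equation}
Here $\lambda>0$ on $\T$, and both $\sup_\T\abs{\lambda-1}$ and $\lambda(0)-(1-ia)$ are small.
\end{enumerate}
\end{prop}

\subsection{Preliminary computations}
Let $H$ be the Sobolev space $W^{15,2}(\T)$, and let $H_\rl$ be its subspace of real functions. Let $H_+$ and $H_-$ be the subspaces with only nonnegative and only negative frequencies, with projections $\Pi_\pm$. We identify elements of $H_+$ with their holomorphic extensions, so that $H_+$ embeds continuously in $C^{14}(\ol\D)$.

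Near $\Gamma\cup\{0\}$ we have $\rho_w\neq0$, and we set $m=(m_1,m')=(\rho_z,\rho_{z'})/\rho_w$. For $f\in H_+^n$ near $\iota$ and $\kappa\in\rl$, define $E(f,\kappa)=(E_1,\dots,E_5)$ by
\begin{align*}
E_1&=\rho\circ f|_\T\in H_\rl,&
E_2&=\Pi_-(m\circ f|_\T)-(i\kappa\ol\zeta,0)\in H_-^{n-1},\\
E_3&=\rho(f(0))\in\rl,&
E_4&=m(f(0))-\Pi_+(m\circ f|_\T)(0)\in\cx^{n-1},\\
E_5&=\im\dot f_1(0)\in\rl.
\end{align*}
Since $H$ is a Banach algebra and $m\in C^{19}$, the map $E$ is $C^1$ jointly in $(f,\kappa)$ and $\rho\in C^{20}(\ol U)$. For fixed $\rho\in C^\infty$ it is $C^\infty$ in $(f,\kappa)$. The auxiliary unknown $\kappa$ makes the derivative surjective. It will turn out to vanish.

\begin{lem}\label{lem-linear}
For $\rho=\rho_0$ we have $E(\iota,0)=0$, and the derivative of $E$ at $(\iota,0)$ is an isomorphism of real Banach spaces.
\end{lem}

\begin{proof}
The first claim is immediate from (W1). Vary $f$ in the direction $(\xi,\xi',\eta)$, and denote Taylor coefficients by subscripts, so that $\xi=\sum\xi_k\zeta^k$. By (W1), $\rho_w=-\frac12$ on $\Gamma$ and $\rho_w(0)=-\frac12(1-ia)$. The variations of $m\circ f$ on $\T$ and of $m(f(0))$ are therefore
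\[\left(-4b\,(\ol\zeta^{\,2}\xi+\ol\xi),\ -2\ol{\xi'}\right)\qquad\text{and}\qquad\frac{-2}{1-ia}\left(b\,\ol{\xi_0},\ \ol{\xi'_0}\right).\]
The derivative thus splits into three blocks.

The variable $\eta$ enters only $E_1$ and $E_3$, through
\[\eta\mapsto\left(-\re\eta|_\T,\ -\re\eta_0-a\im\eta_0\right).\]
This is an isomorphism of $H_+$ onto $H_\rl\times\rl$, because $a\ne0$.

The variable $\xi'$ enters only the last $n-2$ components of $E_2$ and $E_4$, through
\[\xi'\mapsto\left(-2\,\Pi_-\ol{\xi'},\ 2\Big(1-\frac1{1-ia}\Big)\ol{\xi'_0}\right).\]
This is also an isomorphism, again because $a\neq0$.

Finally, $(\xi,\kappa)$ enters $E_5$ and the first components of $E_2$ and $E_4$. The variation of the first component of $E_2$ is
\[-(8b\re\xi_1+i\kappa)\ol\zeta-4b(\xi_0+\ol{\xi_2})\ol\zeta^{\,2}-4b\sum_{k\ge3}\ol{\xi_k}\,\ol\zeta^{\,k}.\]
Prescribing it is the same as prescribing $\re\xi_1$, $\kappa$, $\xi_0+\ol{\xi_2}$, and the $\xi_k$ with $k\geq3$. The variation of $E_5$ is $\im\xi_1$. That of the first component of $E_4$ is
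\[-\frac{2b}{1-ia}\,\ol{\xi_0}+4b(\ol{\xi_0}+\xi_2),\]
and prescribing it now amounts to prescribing $\xi_0$. So the third block is an isomorphism as well.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-disc}}
By the implicit function theorem, for $\rho$ near $\rho_0$ and $s\in\rl$ near $0$, the equation $E=(0,0,0,0,s)$ has a unique solution $(f^s,\kappa^s)$ in a fixed neighborhood of $(\iota,0)$. It depends continuously on $(\rho,s)$, and it is $C^\infty$ in $s$ because $\rho$ is smooth. Let $(f,\kappa)$ be the solution with $s=0$.

Set $\nu=\Pi_+(m\circ f|_\T)$. Let $g\in H_+$ satisfy $\re g(0)=0$ and $\im g=\arg(-\rho_w\circ f)$ on $\T$. Put $\lambda=-2e^{-g}\rho_w\circ f$ on $\T\cup\{0\}$. Then (1) holds and $\lambda$ has the stated properties. The equations $E=0$ give (3), except that on $\T$ the coefficient $\nu_1$ in \eqref{eq-conormal} is replaced by $\nu_1+i\kappa/\zeta$.

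Differentiating $\rho\circ f=0$ along $\T$ shows that $\zeta\,\partial\rho(f)(\dot f)$ is real there. Since $\lambda>0$ on $\T$, the holomorphic function
\[\Phi=e^g\left(\zeta\,(\dot f_n+\nu_1\dot f_1+\nu'\cdot\dot f')+i\kappa\dot f_1\right)\]
is real on $\T$, so it is a real constant. But $\Phi(0)=i\kappa e^{g(0)}\dot f_1(0)$, and $e^{g(0)}\dot f_1(0)$ is close to $1$. Hence $\kappa=0$ and $\Phi\equiv0$. This proves (2) and (3).

It remains to prove smoothness. Since $\kappa=0$, the rotated disc $f(e^{iy}\,\cdot)$ solves the same system with $s=\dot f_1(0)\sin y$. It tends to $f$ in $H_+^n$ as $y\to0$, so by uniqueness it equals $f^s$ for $y$ near $0$. Thus $y\mapsto f(e^{iy}\zeta)$ is $C^\infty$ near $0$ for each $\zeta\in\T$. Hence $f$ is smooth on $\T$, and so are $\nu$ and $g$. Their holomorphic extensions are then smooth on $\ol\D$. \qed

\section{Proof of Theorem~\ref{thm-wheel}}\label{sec-proof}

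\subsection{Transformation to adapted coordinates}
Extend $f-\iota$, $\nu$ and $g$ to $\cx$ by Seeley's operator \cite{See64}. This is a linear extension operator from $C^\infty(\ol\D)$ to $C_c^\infty(\cx)$ that is bounded in each $C^k$ norm. Define
\[\Psi(\zeta,\zeta',\omega)=\left(f_1(\zeta),\ f'(\zeta)+\zeta',\ f_n(\zeta)-\nu'(\zeta)\cdot\zeta'+e^{-g(\zeta)}\omega\right).\]
Near $\ol U$ this is a $C^\infty$ diffeomorphism whose distance from the identity is small in $C^{14}$. It is holomorphic in $(\zeta',\omega)$ everywhere, and in all variables where $\abs\zeta<1$.

Let $V=\Psi(U)$, and use the components $(\zeta,\zeta',\omega)$ of $\Psi^{-1}$ as coordinates on $\ol V$. The symbols $\partial$ and $\dbar$ still refer to the original complex structure. Set
\[x=\max\{\abs\zeta^2-1,\,0\}.\]
The forms $\dbar\omega$ and $\partial\dbar\omega$ are smooth, vanish where $\abs\zeta\le1$, and are small in $C^{12}$. By Taylor's formula, on $\ol V$ we have
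\begin{equation}\label{eq-flat}
|\dbar\omega|+|\partial\dbar\omega|\le\varepsilon_1x^{12},\qquad|\dbar\omega|\le C_{M,\rho}\,x^M\quad\text{for every }M,
\end{equation}
where $\varepsilon_1$ is small.

Write $\lambda(0)=\abs{\lambda(0)}e^{-i\alpha}$, so that $\alpha\in(0,\frac\pi2)$ is close to $\arctan a$. We use the index $0$ for the hub and $1$ for the rim, and set
\begin{align*}
\alpha_0&=\alpha,&\lambda_0&=\abs{\lambda(0)},&d_0^2&=\abs\zeta^2+\abs{\zeta'}^2,\\
\alpha_1&=0,&\lambda_1&=\lambda(\zeta/\abs\zeta),&d_1^2&=(\abs\zeta-1)^2+\abs{\zeta'}^2.
\end{align*}
Let $T_j=\{d_j<\delta,\ \abs\omega<\delta\}$, where $\delta$ is chosen in the next lemma, and let $\wt\rho=\rho\circ\Psi$. We use principal branches throughout. The function
\[\re\sqrt\omega=\sqrt{(\abs\omega+\re\omega)/2}\]
is H\"older continuous of order $\frac12$ on $\cx$, is nondecreasing in $\re\omega$, and vanishes exactly on $(-\infty,0]$.

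\begin{lem}\label{lem-coordinates}
There are constants $\delta\in(0,\frac14)$ and $c_0,C>0$, independent of $\rho$, such that the following hold for $\rho$ sufficiently close to $\rho_0$.
\begin{enumerate}
\item $T_j\Subset V$, and on $T_j$ we have $\partial\wt\rho/\partial(\re\omega)\le-\frac12$ and
\begin{equation}\label{eq-tube}
C^{-1}(d_j^2+\abs\omega^2)\le\wt\rho+\lambda_j\re(e^{-i\alpha_j}\omega)\le C(d_j^2+\abs\omega^2).
\end{equation}
\item $\re\sqrt\omega\ge c_0$ on $\ol G\cap bV$ and on $(\ol\Omega\cap\ol V)\setminus(T_0\cup T_1)$.
\item $\re\sqrt\omega\geq c_0x$ on $\ol\Omega\cap(T_0\cup T_1)$.
\item $\ol\Omega\subset G$, and $\wt\rho$ satisfies the inequalities in (W3).
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop-disc}(2), at each point $(\zeta,0,0)$ with $\abs\zeta\le1$ the map $\Psi$ pulls the covector $e^g(dw+\nu_1dz+\nu'\cdot dz')$ back to $d\omega$. So Proposition~\ref{prop-disc}(3) gives
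\[\wt\rho=0\quad\text{and}\quad d\wt\rho=-\re(\lambda\,d\omega)\qquad\text{on }\Gamma\cup\{0\}.\]
The function $\wt\rho-\rho_0$ is small in $C^2(\ol U)$. By (W1), the real Hessian of $\rho_0$ is positive definite at $0$, and is positive definite along $\Gamma$ in the directions normal to $\Gamma$. Taylor's formula at the nearest point of $\Gamma\cup\{0\}$ now gives (1).

For $\rho=\rho_0$ and $\Psi$ the identity, the two sets in (2) are compact and disjoint from $\Sigma$, by (W2). For nearby $\rho$ they lie, in the coordinates $(\zeta,\zeta',\omega)$, in arbitrarily thin neighborhoods of these compact sets. This gives (2).

From \eqref{eq-tube} we obtain
\begin{equation}\label{eq-halfplane}
\re(e^{-i\alpha_j}\omega)\ge0\quad\text{and}\quad d_j^2\le C\lambda_j\abs\omega\qquad\text{on }\ol\Omega\cap T_j.
\end{equation}
On $\ol\Omega\cap T_1$ it follows that $\re\sqrt\omega\ge\sqrt{\abs\omega/2}$, and this is at least a fixed multiple of $x$. On $T_0$ we have $x=0$. This proves (3), after decreasing $c_0$.

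The inequalities in (W3) follow from \eqref{eq-tube} when $s$ is below a fixed positive number. The rest of (4) follows by compactness.
\end{proof}

\subsection{A family of pseudoconvex neighborhoods}
The function $\omega$ need not be holomorphic outside the rim. To turn functions of $\omega$ into holomorphic functions on $\Omega$, we will solve a $\dbar$-equation on a pseudoconvex set containing $\ol\Omega$.

Fix $K>0$, and then $c_1>0$, both independent of $\rho$, so that on $\ol V$ we have $K\ge3\abs Z^2$ and
\[\psi:=c_1x^3(K+\abs Z^2)\le\tfrac12c_0\min\{x,1\}.\]
For $0\le s\le1$, define
\[\varphi_s=\psi-\re\sqrt{\omega+s}\quad\text{on }\ol V,\qquad D_s=G\setminus\{Z\in\ol V:\varphi_s(Z)\ge0\}.\]
The inequality $\varphi_s<0$ implies
\begin{equation}\label{eq-x6}
\omega+s\notin(-\infty,0]\qquad\text{and}\qquad\abs{\omega+s}\ge(c_1K)^2x^6.
\end{equation}

\begin{lem}\label{lem-stein}
If $\rho$ is sufficiently close to $\rho_0$, then for each $0<s\le1$ the open set $D_s$ is pseudoconvex and contains $\ol\Omega$. Moreover, $\dist(\ol\Omega,bD_s)\ge cs$, with $c>0$ independent of $s$.
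\end{lem}

\begin{proof}
On $\{\varphi_s<0\}$ the function $\varphi_s$ is $C^2$. We show that it is plurisubharmonic there. Write $\mathcal Lh(v)$ for the Levi form of a function $h$ in the coordinates $Z$. At points where $x=0$ we have $\mathcal L\varphi_s=0$, by \eqref{eq-flat}.

Where $x>0$, the function $x$ depends only on $z$ and is $C^2$ close to $\abs z^2-1$, so it is plurisubharmonic. Hence
\[c_1^{-1}\mathcal L\psi(v)\ge6Kx\abs{\partial x(v)}^2-6x^2\abs{\partial x(v)}\abs Z\abs v+x^3\abs v^2\ge\tfrac12x^3\abs v^2,\]
where the last step uses $K\geq3\abs Z^2$. On the other hand,
\[\partial\dbar\sqrt{\omega+s}=-\tfrac14(\omega+s)^{-3/2}\,\partial\omega\wedge\dbar\omega+\tfrac12(\omega+s)^{-1/2}\,\partial\dbar\omega.\]
By \eqref{eq-flat} and \eqref{eq-x6}, this form has size at most $C'x^{-9}\varepsilon_1x^{12}=C'\varepsilon_1x^3$, with $C'$ independent of $\rho$ and $s$. Since $\varepsilon_1$ is small, $\mathcal L\varphi_s\ge0$.

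By Lemma~\ref{lem-coordinates}(2), the set $Y=\ol G\cap\{\varphi_0\geq0\}$ is a compact subset of $V$. It contains $\ol G\cap\{\varphi_s\ge0\}$. So every boundary point of $D_s$ is the center of a ball $B$ such that either $D_s\cap B=G\cap B$, or $B\Subset V$ and $D_s\cap B=G\cap B\cap\{\varphi_s<0\}$. In the second case, $-1/\varphi_s-\log\dist(\cdot,bB)$ is a plurisubharmonic exhaustion of $B\cap\{\varphi_s<0\}$. Thus $D_s$ is locally pseudoconvex, and hence pseudoconvex.

On $\ol\Omega\cap T_j$, \eqref{eq-halfplane} gives
\begin{equation}\label{eq-arg}
\abs{\arg(\omega+s)-\alpha_j}\le\tfrac\pi2\qquad\text{and}\qquad\abs{\omega+s}\geq s\cos\alpha.
\end{equation}
Since $\alpha<\frac\pi2$, this and Lemma~\ref{lem-coordinates}(2),(3) show that
\[\varphi_s\le-\tfrac12\re\sqrt{\omega+s}\le-c'\sqrt s\qquad\text{on }\ol\Omega\cap\ol V,\]
for some $c'>0$. The functions $\varphi_s$ are H\"older continuous of order $\frac12$, uniformly in $s$. Since also $Y\Subset V$ and $\ol\Omega\subset G$, the distance estimate follows.
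\end{proof}

No further smallness of $\rho-\rho_0$ is needed. We now fix $\Omega$, one of the two settings, a number $\sigma>0$, and a number $\varepsilon$ with $0<\varepsilon<\min\{\frac12,\frac\pi2-\alpha\}$. We introduce a parameter $t\to0^+$ and put
\[L=\log\frac1t,\qquad\Lambda=\frac{\sigma L}\alpha,\qquad N_0=N,\qquad N_1=N-\frac12.\]
Thus $e^{\Lambda\alpha_0}=t^{-\sigma}$ and $e^{\Lambda\alpha_1}=1$. The constants implied by $\lesssim$ may depend on the fixed data and on the Lebesgue exponents, but not on $t$. The notation $O(t^\infty)$ means $O(t^M)$ for every $M$.

\subsection{The functions $F_t$}
On $D_{t^2}\cap V$ define
\[\tau=u+i\vartheta=\log\frac{\omega+t^2}t,\qquad h_t=\exp\left(-\tau^2-i\Lambda\tau-\tfrac\pi2\Lambda\right).\]
Here $\abs\vartheta<\pi$, and
\begin{equation}\label{eq-modulus}
\abs{h_t}=\exp\left(-u^2+\vartheta^2+\Lambda(\vartheta-\tfrac\pi2)\right).
\end{equation}
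For $j=0,1$ let $X_j=X\cap T_j\cap\{\abs{\omega+t^2}\le t^{1-\varepsilon}\}$.

\begin{lem}\label{lem-function}
There are functions $F_t$, holomorphic near $\ol\Omega$, such that:
\begin{enumerate}
\item $F_t=h_t+O(t^\infty)$ uniformly on a fixed neighborhood of $\Psi(0)$ in $\ol\Omega$;
\item $F_t=O(t^\infty)$ uniformly on $X\setminus(X_0\cup X_1)$;
\item $\norm{F_t1_{X_j}}_{L^p(X)}\lesssim e^{\Lambda\alpha_j}\,t^{(1-\varepsilon)N_j/p}$ for $j=0,1$ and $1\le p\le\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\ol G\cap\{\re\sqrt\omega\le c_0/2\}$ is compact in $V$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ near it. Then $\chi h_t$, extended by zero, is smooth on $D_{t^2}$, and
\[\dbar(\chi h_t)=h_t\,\dbar\chi-\chi h_t\,\frac{2\tau+i\Lambda}{\omega+t^2}\,\dbar\omega.\]
At points of $D_{t^2}$ where $\dbar\chi\neq0$, we have $\abs{\omega+t^2}\ge c_0^2/4$. Together with \eqref{eq-flat} and \eqref{eq-x6}, this gives $|\dbar\chi|+|\dbar\omega|\le C_M\abs{\omega+t^2}^{M+1}$ on $D_{t^2}\cap V$ for every $M$. Since $\abs{\omega+t^2}=te^u$ is bounded, \eqref{eq-modulus} yields
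\[|\dbar(\chi h_t)|\le C_M'(1+\abs u+\Lambda)\,t^Me^{Mu-u^2}e^{\pi\Lambda/2}\le C_M''\,L\,t^{M-\pi\sigma/(2\alpha)}.\]
So $\dbar(\chi h_t)=O(t^\infty)$ uniformly on $D_{t^2}$.

On a bounded pseudoconvex open set, the $\dbar$-equation can be solved with an $L^2$ bound that depends only on the diameter \cite{Hor65}. Hence there is a smooth function $v_t$ on $D_{t^2}$ with $\dbar v_t=\dbar(\chi h_t)$ and $\norm{v_t}_{L^2(D_{t^2})}=O(t^\infty)$. On a ball $B$ with center $Z$ and radius $\varrho$, the Bochner--Martinelli formula gives the standard estimate
\[\abs{v_t(Z)}\lesssim\varrho^{-n}\norm{v_t}_{L^2(B)}+\varrho\,\|\dbar v_t\|_{L^\infty(B)}.\]
By Lemma~\ref{lem-stein} we may take $\varrho=ct^2$ for each $Z\in\ol\Omega$. Thus $v_t=O(t^\infty)$ on $\ol\Omega$. Set $F_t=\chi h_t-v_t$. Then (1) holds.

On $(X\cap V)\setminus(X_0\cup X_1)$ we have $u\ge\varepsilon L$ once $t$ is close to $0$; outside $T_0\cup T_1$ this uses Lemma~\ref{lem-coordinates}(2). There $\abs{h_t}\lesssim\exp(-\varepsilon^2L^2+\frac\pi2\Lambda)=O(t^\infty)$, which proves (2).

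On $X_j$, \eqref{eq-arg} and \eqref{eq-modulus} give $\abs{F_t}\lesssim e^{\Lambda\alpha_j}$. Put $y=t^{1-\varepsilon}$. By \eqref{eq-halfplane}, we have $\abs\omega\lesssim y$ and $d_j\lesssim\sqrt y$ on $X_j$. So $(\zeta,\zeta')$ ranges over a set of volume $O(y^{n-1})$ if $j=0$, and $O(y^{n-3/2})$ if $j=1$. In the Bergman setting, the variable $\omega$ contributes a further factor $O(y^2)$. In the Hardy setting, Lemma~\ref{lem-coordinates}(1) shows that on $b\Omega\cap T_j$ the coordinate $\re\omega$ is a function of the other real coordinates, with bounded gradient. Then $\im\omega$ contributes a factor $O(y)$. In both settings $\mu(X_j)\lesssim y^{N_j}$, and (3) follows.
\end{proof}

\subsection{The functionals $\ell_t$}
For $r_0>0$ and $j=0,1$, consider the sectors
\[S_j=\left\{\omega:0<\abs\omega<r_0,\ \abs{\arg\omega-\alpha_j}<\tfrac\pi2-\tfrac\varepsilon2\right\}.\]
Their intersection is connected and contains the interval $(0,r_0)$. For $F\in\mathcal O(\Omega)$, set
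\[M_0F(\omega)=F(\Psi(0,0,\omega)),\qquad M_1F(\omega)=\frac1{2\pi}\int_0^{2\pi}F(\Psi(e^{iy},0,\omega))\,dy.\]

\begin{lem}\label{lem-mean}
There is an $r_0>0$ such that for every $F\in\mathcal O(\Omega)$, the function $M_jF$ is holomorphic on $S_j$, the functions $M_0F$ and $M_1F$ agree on $S_0\cap S_1$, and
\[\abs{M_jF(\omega)}\lesssim\abs\omega^{-N_j/q}\norm F_q\qquad\text{for }\omega\in S_j,\ 1\le q\le\infty.\]
\end{lem}

\begin{proof}
Let $\omega_*\in S_j$ and $r=\abs{\omega_*}$, so that $\re(e^{-i\alpha_j}\omega_*)\ge r\sin\frac\varepsilon2$. By \eqref{eq-tube}, we can choose $c,r_0,C'>0$, independent of $\omega_*$, so that
\[B_j=\{d_j<2c\sqrt r,\ \abs{\omega-\omega_*}<cr\}\subset\{-C'r<\rho<0\}.\]
In particular $M_jF$ is defined and holomorphic on $S_j$. The estimate is trivial for $q=\infty$, so let $q<\infty$.

The function $F\circ\Psi$ is holomorphic on $B_0$, and the mean value inequality gives
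\[\abs{M_0F(\omega_*)}^q\lesssim r^{-(n+1)}\int_{B_0}\abs F^q.\]
For $\abs{\zeta'}<c\sqrt r$ and $\abs{\omega-\omega_*}<cr$, consider the mean of $F\circ\Psi(\cdot,\zeta',\omega)$ over the circle $\abs\zeta=\varrho$. It is holomorphic in $(\zeta',\omega)$, and by Cauchy's theorem it does not depend on $\varrho\in(1-c\sqrt r,1]$. Averaging over $\varrho$, $\zeta'$ and $\omega$, we get
\[\abs{M_1F(\omega_*)}^q\lesssim r^{-(n+\frac12)}\int_{B_1}\abs F^q.\]
This proves the estimate in the Bergman setting. In the Hardy setting, the coarea formula gives $\int_{B_j}\abs F^q\lesssim r\norm F_q^q$ when $C'r_0<y_0$, and the estimate follows again.

By Lemma~\ref{lem-coordinates}(4), both $M_0F$ and $M_1F$ are defined and holomorphic near the whole segment $(0,w_0]$. For $\omega$ near $w_0$, the analytic disc $\Psi(\ol\D\times\{(0,\omega)\})$ lies in $\Omega$, so the two functions agree there by the mean value property. By the identity theorem they agree on $(0,w_0]$, and hence on $S_0\cap S_1$.
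\end{proof}

For $t$ close to $0$, define a linear functional on $\mathcal O(\Omega)$ by
\[\ell_t(F)=\int_{-\varepsilon L}^{\varepsilon L}M_0F(te^\tau-t^2)\,\exp\left(-\tau^2+i\Lambda\tau+\tfrac\pi2\Lambda\right)d\tau.\]

\begin{lem}\label{lem-functional}
We have $\ell_t(F_t)\to\sqrt{\pi/2}$ as $t\to0$. Moreover, for $j=0,1$, $1\le q\le\infty$ and $F\in\mathcal O(\Omega)$,
\begin{equation}\label{eq-functional}
\abs{\ell_t(F)}\lesssim e^{\Lambda(\varepsilon-\alpha_j)}\,t^{-(1+\varepsilon)N_j/q}\norm F_q.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-function}(1), $\ell_t(F_t)=\int_{-\varepsilon L}^{\varepsilon L}e^{-2\tau^2}d\tau+O(t^\infty)$. This gives the limit.

By Lemma~\ref{lem-mean}, we may replace $M_0$ by $M_j$ in the definition of $\ell_t$. Consider the rectangle
\[\left\{\tau=u+i\vartheta:\ \abs u\le\varepsilon L,\ \ 0\le\vartheta\le\alpha_j+\tfrac\pi2-\varepsilon\right\}.\]
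On it we have $\abs{\vartheta-\alpha_j}\le\frac\pi2-\varepsilon$ and $t^{1+\varepsilon}\le\abs{te^\tau}\le t^{1-\varepsilon}$. So for $t$ close to $0$, the map $\tau\mapsto te^\tau-t^2$ sends it into $S_j\cap\{\abs\omega\ge\frac12t^{1+\varepsilon}\}$. By Lemma~\ref{lem-mean}, the integrand is holomorphic near the rectangle, and is bounded on it by a constant times
\[\exp\left(-u^2+\Lambda(\tfrac\pi2-\vartheta)\right)t^{-(1+\varepsilon)N_j/q}\norm F_q.\]
Use Cauchy's theorem to replace the bottom side by the other three. The top side contributes at most the right side of \eqref{eq-functional}. The vertical sides carry the factor $e^{-\varepsilon^2L^2}$, so they contribute $O(t^\infty)\norm F_q$.
\end{proof}

\subsection{Completion of the proof}
Let $\sigma>0$ satisfy \eqref{eq-sigma}, and suppose that $Q$ is a reproducing operator of types $(p_0,q_0)$ and $(p_1,q_1)$. Write $F_t|_X=\phi_0+\phi_1+\phi_2$, where $\phi_j=F_t1_{X_j}$ for $j=0,1$. Since $Q$ reproduces $F_t$,
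\begin{equation}\label{eq-split}
\ell_t(F_t)=\ell_t(Q\phi_0)+\ell_t(Q\phi_1)+\ell_t(Q\phi_2).
\end{equation}
The last term is $O(t^\infty)$, by Lemma~\ref{lem-function}(2) and \eqref{eq-functional}.

For the part $\phi_0$ at the hub, we use the bound \eqref{eq-functional} that comes from the rim, with $j=1$ and $q=q_0$. For the part $\phi_1$ at the rim, we use the bound that comes from the hub, with $j=0$ and $q=q_1$. Put $A=2N+\sigma/\alpha$. Then Lemma~\ref{lem-function}(3) gives
\[\abs{\ell_t(Q\phi_0)}\lesssim t^{\frac N{p_0}-\frac{N-1/2}{q_0}-\sigma-A\varepsilon},\qquad
\abs{\ell_t(Q\phi_1)}\lesssim t^{\sigma-\frac N{q_1}+\frac{N-1/2}{p_1}-A\varepsilon}.\]
By \eqref{eq-sigma}, we can choose $\varepsilon$ so that both exponents are positive. The right side of \eqref{eq-split} then tends to $0$ as $t\to0$, while the left side tends to $\sqrt{\pi/2}$. This contradiction proves Theorem~\ref{thm-wheel}. \qed

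\section{Proof of Proposition~\ref{prop-exist}}\label{sec-exist}

\subsection{The algebraic examples}
Let $U=\{\abs z<3,\ \abs{z'}<3,\ \abs w<3\}$ and $G=\{\abs Z<2\}$. Let $\rho_0$ be the left side minus the right side of the polynomial inequality in \eqref{eq-sextic}. As $r\to0$, it converges smoothly near $\ol U$ to $\abs z^6+\abs{z'}^2+\abs{w-\frac12}^2-\frac14$. So for $r$ close to $0$ we have $\Omega_r\in\Dd$ and $\ol{\Omega_r}\subset G$, and $\rho_0$ agrees near $\ol U$ with a defining function of $\Omega_r$.

Use $z/r$ as the first coordinate and call it $z$ again. Then
\[\rho_0=-\re w+\abs w^2+\abs{z'}^2+r^5(\abs z^2-1)^2(r\abs z^2-\im w).\]
Condition (W1) holds with $a=r^5$ and $b=r^6$. On $\Sigma$ all four terms are nonnegative, and they vanish together only on $\Gamma\cup\{0\}$. Since $\ol G\cap bU=\emptyset$, (W2) holds. Condition (W3) holds with $w_0=\frac12$.

\subsection{Inserting a wheel}
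Let $\rho_B=-\re w+\abs Z^2$. Fix the following cutoff functions with values in $[0,1]$:
\begin{itemize}
\item $\chi\in C_c^\infty(\cx^{n-1})$, equal to $1$ near $0$;
\item $\beta_0\in C_c^\infty(\{\abs z<\frac12\})$, equal to $1$ near $0$;
\item $\beta\in C_c^\infty(\{\frac34<\abs z<\frac54\})$, equal to $1$ near $\T$.
\end{itemize}
Set $\beta_1(z)=\beta(z)\big((\abs z^2-1)^2-\abs z^2\big)$. Then $\beta_1\le0$, while $\abs z^2+\beta_1(z)$ is nonnegative and vanishes exactly on $\T\cup\{0\}$. Define
\[\eta_r(Z)=r^2\,\chi\left(\frac{z'}{\sqrt r},\frac w{\sqrt r}\right)\left(\beta_1\Big(\frac zr\Big)-\beta_0\Big(\frac zr\Big)\im w\right).\]
As $r\to0$, the support of $\eta_r$ shrinks to the origin. Direct differentiation gives an absolute constant $C_0$ such that the real Hessian and the $C^1$ norm satisfy
\begin{equation}\label{eq-eta}
\abs{D^2\eta_r(v,v)}\le C_0\abs{dz(v)}^2+O(\sqrt r)\abs v^2,\qquad\norm{\eta_r}_{C^1}=O(r).
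\end{equation}

\begin{lem}\label{lem-insert}
Let $\Omega_1=\{\rho_1<0\}\in\Dd$ be contained in a strictly pseudoconvex domain $D\in\Dd$. Suppose that near the origin of some local holomorphic coordinates, $D=\{\rho_B<0\}$ and $\rho_1=k\rho_B$, with $k$ smooth and positive. Then $\{\rho_1+k\eta_r<0\}$ has a wheel for all $r>0$ close to $0$.
\end{lem}

\begin{proof}
The new domain belongs to $\Dd$, since $k\eta_r\to0$ in $C^1$. Fix $R>0$ so that the hypotheses hold near the closure of $U=\{\abs z<R,\ \abs{z'}<R,\ \abs w<R\}$. The new domain has a defining function $\rho_0$ equal to $\rho_B+\eta_r$ near $\ol U$. We check Definition~\ref{def-wheel} in the coordinates $(z/r,z',w)$.

Condition (W1) holds with $a=b=r^2$. On $\Sigma$, since $\beta_1\le0$,
\[\rho_0\ge\abs w+\abs{z'}^2+r^2\left(\abs{z/r}^2+\beta_1(z/r)\right),\]
which is positive away from the rim and the hub. We have $\ol D\cap\Sigma=\{0\}$, and $\ol D$ has a basis of pseudoconvex neighborhoods. Choose a bounded one, $G$, whose closure misses $\Sigma\cap bU$. For $r$ close to $0$ it contains the closure of the new domain, so (W2) holds.

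Finally, let $w_0=r$. If $\abs z\in\{0,r\}$ and $0<s\le r$, then $\rho_0(z,0,s)=-s+s^2<0$. If $\abs z\le r$, then $\rho_0(z,0,r)\le-r+2r^2<0$. This is (W3).
\end{proof}

\subsection{Density in the $C^{1,\gamma}$ topology}
Let $\Omega=\{\rho<0\}\in\Dd$. Choose a ball $D\supset\Omega$ whose boundary touches $b\Omega$. In suitable affine coordinates, $D=\{\rho_B<0\}$ and the origin is a point of contact. Then $\rho=k\rho_B+O(\abs Z^2)$ for a constant $k>0$. Take a cutoff $\chi_1\in C_c^\infty(\cx^n)$ with values in $[0,1]$, equal to $1$ near $0$, and put
\begin{equation}\label{eq-patch}
\rho_1=\rho+\chi_1(Z/y)\,(k\rho_B-\rho).
\end{equation}
As $y\to0$, the difference $\rho_1-\rho$ tends to $0$ in $C^1$ and stays bounded in $C^2$. It therefore tends to $0$ in $C^{1,\gamma}$.

Since $\rho_1$ is a convex combination of $\rho$ and $k\rho_B$, the domain $\{\rho_1<0\}$ lies in $D$. So Lemma~\ref{lem-insert} applies. By \eqref{eq-eta}, $k\eta_r$ also tends to $0$ in $C^{1,\gamma}$. Hence $\Omega$ is a $C^{1,\gamma}$ limit of domains that have a wheel.

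\subsection{Approximation of weakly pseudoconvex domains}
Let $\Omega\in\Dd$ be pseudoconvex but not strictly pseudoconvex. By \cite{DF77}, it has a defining function $\rho_*$ such that $-(-\rho_*)^\theta$ is strictly plurisubharmonic in $\Omega$ for some $\theta\in(0,1)$. The domains $\{\rho_*<-y\}$ are therefore strictly pseudoconvex for $y>0$ close to $0$, and they converge to $\Omega$ in $C^\infty$.

Given $\varepsilon>0$, we can thus find a strictly pseudoconvex domain $\{\rho<0\}$ with $\norm{\rho-\rho_*}_{C^2}<\varepsilon$, and a boundary point at which the Levi form of $\rho$ has an eigenvalue less than $\varepsilon$. Choose unitary coordinates $(y_1,\dots,y_n)$ centered at this point, in which the linear part of $\rho$ is $-c\re y_n$ with $c>0$, and the Levi form on $\{y_n=0\}$ is $\sum_{j<n}e_j\abs{y_j}^2$ with $0<e_1<\varepsilon$. Set
\[Z=(\sqrt{e_1}\,y_1,\dots,\sqrt{e_{n-1}}\,y_{n-1},cy_n).\]
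For a complex linear form $l$ and a holomorphic quadratic form $h$, we have
\begin{align*}
\rho&=-\re w+\abs Z^2+\re(\ol w\,l)+\re h+O(\abs Z^3)\\
&=(1-2\re l)\left(-\re(w+wl-h)+\abs Z^2\right)+O(\abs Z^3).
\end{align*}
Take $w+wl-h$ as the new last coordinate. Then $\rho=k\rho_B+O(\abs Z^3)$, where $k=1-2\re l$ equals $1$ at the origin.

The function $\rho_1$ of \eqref{eq-patch} now tends to $\rho$ in $C^2$ as $y\to0$. Fix $y$ so that $\norm{\rho_1-\rho}_{C^2}<\varepsilon$ and $\Omega_1=\{\rho_1<0\}$ is strictly pseudoconvex. Apply Lemma~\ref{lem-insert} with $D=\Omega_1$. Since $z=\sqrt{e_1}\,y_1$, the estimate \eqref{eq-eta} gives, in the original Euclidean coordinates,
\[\limsup_{r\to0}\norm{k\eta_r}_{C^2}\le C\varepsilon,\]
where $C$ depends only on $n$. As $\varepsilon$ is arbitrary, $\Omega$ is a $C^2$ limit of domains that have a wheel. This completes the proof of Proposition~\ref{prop-exist}. \qed

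\section{Remarks and directions for future research}
\begin{enumerate}[wide]
\item No domain in $\Uu$ is pseudoconvex. This is unavoidable, because an open set containing a pseudoconvex domain also contains a strictly pseudoconvex one. In particular, our results do not settle the endpoint questions for monomial polyhedra posed in \cite{CH25}.

\item The number $20$ has not been optimized. In view of Corollary~\ref{cor-converse}, it is natural to ask whether $I(\Omega)=\{2\}$ holds on a nonempty $C^2$-open subset of $\Dd$.

\item We have not proved any positive $L^p$--$L^q$ estimate. Is \eqref{eq-pq} sharp for the domains \eqref{eq-sextic} when $p\geq2$? In particular, does their Bergman projection map $L^\infty$ into $L^q$ for every $q<4n+4$?

\item The proof uses an isolated contact point inside an analytic disc whose boundary is also a contact set. Without such points, a nonpseudoconvex domain with connected boundary may well satisfy $I(\Omega)=(1,\infty)$. It remains to determine $I(\Omega)$ for a generic $\Omega\in\Dd$ from the way $\Omega$ touches the boundary of its envelope of holomorphy.
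\end{enumerate}

\begin{thebibliography}{BCEM22}

\bibitem[Bar84]{Bar84}
D.~E. Barrett. Irregularity of the Bergman projection on a smooth bounded domain in $\mathbf C^2$. \emph{Ann. of Math. (2)}, 119(2):431--436, 1984.

\bibitem[BCEM22]{BCEM22}
C.~Bender, D.~Chakrabarti, L.~Edholm, and M.~Mainkar. $L^p$-regularity of the Bergman projection on quotient domains. \emph{Canad. J. Math.}, 74(3):732--772, 2022.

\bibitem[BL09]{BL09}
M.~Bertola and S.~Y. Lee. First colonization of a spectral outpost in random matrix theory. \emph{Constr. Approx.}, 30:225--263, 2009.

\bibitem[B\c{S}12]{BS12}
D.~E. Barrett and S.~\c{S}ahuto\u{g}lu. Irregularity of the Bergman projection on worm domains in $\cx^n$. \emph{Michigan Math. J.}, 61(1):187--198, 2012.

\bibitem[CE24]{CE24}
D.~Chakrabarti and L.~D. Edholm. Projections onto $L^p$-Bergman spaces of Reinhardt domains. \emph{Adv. Math.}, 451:Paper No. 109790, 2024.

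\bibitem[CEM19]{CEM19}
D.~Chakrabarti, L.~D. Edholm, and J.~D. McNeal. Duality and approximation of Bergman spaces. \emph{Adv. Math.}, 341:616--656, 2019.

\bibitem[CH25]{CH25}
D.~Chakrabarti and Z.~Huo. Restricted type estimates on the Bergman projection of some singular domains. \emph{J. Geom. Anal.}, 35(10):Paper No. 302, 2025.

\bibitem[CZ16]{CZ16}
D.~Chakrabarti and Y.~E. Zeytuncu. $L^p$ mapping properties of the Bergman projection on the Hartogs triangle. \emph{Proc. Amer. Math. Soc.}, 144(4):1643--1653, 2016.

\bibitem[DF77]{DF77}
K.~Diederich and J.~E. Forn\ae ss. Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions. \emph{Invent. Math.}, 39(2):129--141, 1977.

\bibitem[EM17]{EM17}
L.~D. Edholm and J.~D. McNeal. Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes. \emph{J. Geom. Anal.}, 27(4):2658--2683, 2017.

\bibitem[For87]{For87}
F.~Forstneri\v{c}. Analytic disks with boundaries in a maximal real submanifold of $\mathbf C^2$. \emph{Ann. Inst. Fourier}, 37(1):1--44, 1987.

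\bibitem[H\"or65]{Hor65}
L.~H\"ormander. $L^2$ estimates and existence theorems for the $\dbar$ operator. \emph{Acta Math.}, 113:89--152, 1965.

\bibitem[Lem81]{Lem81}
L.~Lempert. La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule. \emph{Bull. Soc. Math. France}, 109:427--474, 1981.

\bibitem[LS12]{LS12}
L.~Lanzani and E.~M. Stein. The Bergman projection in $L^p$ for domains with minimal smoothness. \emph{Illinois J. Math.}, 56(1):127--154, 2012.

\bibitem[MS94]{MS94}
J.~D. McNeal and E.~M. Stein. Mapping properties of the Bergman projection on convex domains of finite type. \emph{Duke Math. J.}, 73(1):177--199, 1994.

\bibitem[PS77]{PS77}
D.~H. Phong and E.~M. Stein. Estimates for the Bergman and Szeg\"o projections on strongly pseudo-convex domains. \emph{Duke Math. J.}, 44(3):695--704, 1977.

\bibitem[See64]{See64}
R.~T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.}, 15:625--626, 1964.

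\bibitem[Ste72]{Ste72}
E.~M. Stein. \emph{Boundary behavior of holomorphic functions of several complex variables}. Princeton University Press, 1972.

\bibitem[SW71]{SW71}
E.~M. Stein and G.~Weiss. \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem[Zey13]{Zey13}
Y.~E. Zeytuncu. $L^p$ regularity of weighted Bergman projections. \emph{Trans. Amer. Math. Soc.}, 365(6):2959--2976, 2013.

\bibitem[Zey20]{Zey20}
Y.~E. Zeytuncu. A survey of the $L^p$ regularity of the Bergman projection. \emph{Complex Anal. Synerg.}, 6(2):Paper No. 19, 2020.

\bibitem[Zey26]{Zey26}
Y.~E. Zeytuncu. Closed $L^p$ intervals for the Bergman projection on Reinhardt domains. Preprint, arXiv:2612.51014, 2026.

\end{thebibliography}

\end{document}
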